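\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\Inda}{\mathsf{Ind}^a}
\newcommand{\Proa}{\mathsf{Pro}^a}
\newcommand{\elTate}{\mathsf{Tate}^{el}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\Lat}{\mathit{Lat}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
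\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Cic}{\mathcal{C}^{ic}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\title{Sato Grassmannians without Idempotent Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling, Groechenig and Wolfson proved that Sato Grassmannians over an idempotent complete exact category are directed and co-directed. Hennion proved the analogue for idempotent complete stable $\infty$-categories. We extend both theorems to an arbitrary exact $\infty$-category $\Cc$. Up to adding an object of $\Cc$, the only obstruction to a common bound for finitely many lattices lies in $K_0(\Cic)/K_0(\Cc)$. If $\Cc$ is weakly idempotent complete, every component of a Sato Grassmannian is filtered and cofiltered, and we determine the components. Without this hypothesis, every non-empty countable homotopy type occurs. We also realize the negative $K$-groups of a ring as sets of components of Sato Grassmannians.
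\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be a field. Any two lattices in the Tate vector space $k((t))$ are contained, with finite codimension, in a third. This is what makes it possible to speak of their relative dimension and their relative determinant.

The same question can be asked over any exact category $\Cc$. An elementary Tate object $V$ is an extension of an admissible Ind-object $V/L$ by an admissible Pro-object $L$, and such an $L$ is called a \emph{lattice}. The \emph{Sato Grassmannian} $\Gr(V)$ is the poset of lattices, in which $L\le L'$ means that $L\subset L'$ with quotient in $\Cc$. The main theorem of Braunling, Groechenig and Wolfson \cite[Theorem 6.7]{BGW} states that $\Gr(V)$ is directed and co-directed when $\Cc$ is idempotent complete.

To see what happens otherwise, take for $\Cc$ the category $F_f(R)$ of finitely generated free modules over a ring, and let $P$ be a direct summand of $R^n$. By the Eilenberg swindle, both
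\[
L=R^n[[t]]\qquad\text{and}\qquad L'=R^n[[t]]\oplus t^{-1}P
\]
are lattices of $R^n((t))$. A common upper bound $N$ gives $N/L\cong P\oplus N/L'$, so it can exist only if $P$ is stably free. Thus a general theorem has to involve the group
\[
G(\Cc):=\coker\big(K_0(\Cc)\to K_0(\Cic)\big),
\]
where $\Cic$ is the idempotent completion.

In this article we prove such a theorem. We work with exact $\infty$-categories in the sense of Barwick \cite{Bar}. These include exact categories and stable $\infty$-categories. They also include examples which are in general neither, such as finitely generated projective modules over a connective ring spectrum, or perfect complexes of Tor-amplitude in $[a,b]$. In this setting $\Gr(V)$ is an $\infty$-category, and ``directed'' becomes ``filtered''. For ordinary exact categories it is the poset above (Proposition \ref{prop:compare}).

\subsubsection*{Sato Grassmannians}
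To two lattices of $V$ we attach a \emph{defect} $\delta(L,L')\in G(\Cc)$. Our first result makes no assumption on $\Cc$.

\begin{theorem}[\ref{thm:stable}]\label{intro:stable}
Let $\Cc$ be an exact $\infty$-category, and let $L_1,\ldots,L_n$ be lattices of an elementary Tate object $V$. The following are equivalent.
\begin{enumerate}
\item $\delta(L_k,L_l)=0$ for all $k,l$.
\item For some $X\in\Cc$, the $L_k\oplus 0$ have an upper bound in $\Gr(V\oplus X)$.
\item For some $X\in\Cc$, the $L_k\oplus X$ have a lower bound in $\Gr(V\oplus X)$.
\end{enumerate}
\end{theorem}

The main theorem says that $X$ can often be omitted. In its third case, $\Uc((t))$ denotes Laurent series with coefficients in an \emph{absorbing} family of objects (Definition \ref{def:absorbing}). Every $\Cc$ has such a family.

\begin{theorem}[\ref{thm:main}]\label{intro:main}
Let $V$ be an elementary Tate object in an exact $\infty$-category $\Cc$. Assume that
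\begin{enumerate}
\item $\Cc$ is weakly idempotent complete, or
\item $\Cc=F_f(R)$ for a ring $R$, or
\item $V=V'\oplus\Uc((t))$, with $V'$ elementary and $\Uc$ absorbing.
\end{enumerate}
Then every connected component of $\Gr(V)$ is filtered and cofiltered, and the defect from a fixed lattice is an injection $\pi_0\Gr(V)\to G(\Cc)$. In the third case it is a bijection.
\end{theorem}

Proposition \ref{prop:image} identifies the image in the first case. If $\Cc$ is idempotent complete then $G(\Cc)=0$, so $\Gr(V)$ is itself filtered and cofiltered. This contains \cite[Theorem 6.7]{BGW} and its stable analogue in \cite[Theorem 3]{Hen}. We also obtain a converse: a weakly idempotent complete $\Cc$ whose Sato Grassmannians are all connected is idempotent complete (Corollary \ref{cor:converse}).

\subsubsection*{n-Tate Objects}
Categories which are not idempotent complete arise when Beilinson's construction \cite{Bei} is iterated without completing at each stage. The defect then has a familiar target.

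\begin{theorem}[\ref{thm:negative}]
Let $R$ be a ring and $n\ge1$. In the $(n+1)$-fold iterated Beilinson category of finitely generated projective $R$-modules,
\[
\pi_0\Gr\big(R((t_1))\cdots((t_{n+1}))\big)\cong K_{-n}(R),
\]
and every component is directed and co-directed.
\end{theorem}

\subsubsection*{Homotopy Types}
Filtered $\infty$-categories are weakly contractible, so the Grassmannians in Theorem \ref{intro:main} are homotopy discrete. Our last result shows that some hypothesis is needed there, and that $X$ cannot be dropped from Theorem \ref{intro:stable}.

\begin{theorem}[\ref{thm:universal}]
Every non-empty countable simplicial complex is homotopy equivalent to the Sato Grassmannian of a countable elementary Tate object in a split exact category $\Cc$ with $G(\Cc)=0$.
\end{theorem}

\subsubsection*{History}
Previdi \cite{Pre} defined Sato Grassmannians over exact categories, and studied them assuming that intersections of admissible sub-objects exist. In \cite{BGW} this assumption was replaced by idempotent completeness. The resulting theorem underlies the index map of \cite{BGWi}. The relative version in \cite[Proposition 3.18]{BGWr} and Hennion's stable version \cite{Hen} both keep an idempotent completeness hypothesis. Hennion mentions work in progress by Barwick, Groechenig and Wolfson on Tate objects in exact $\infty$-categories; we know of no published account of it. Nikolaus and P\"utzst\"uck \cite{NP} have recently constructed weight structures on stable Tate categories. The relation between Tate objects and negative $K$-theory is due to Drinfeld \cite{Dri} and Saito \cite{Sai}.

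Several ideas below are borrowed. As in \cite{BGW} and \cite{Hen}, we find a candidate upper bound by a compactness argument. For ordinary categories, that argument already shows that lattices are directed under mere inclusion; see also \cite[Section 2]{BGWr}. The difficulty is to make the inclusions admissible. The defect is the usual $K_0$-valued index, read modulo $K_0(\Cc)$. Lemma \ref{lem:K0} is the standard cofinality argument, as in Thomason \cite{Tho}. Lemma \ref{lem:six} is a form of the known link between closure under summands and the two-out-of-six property; compare \cite{Ric} and \cite{BM}. Our use of the Eilenberg swindle parallels that of \v S\v tov\'\i\v cek and Trlifaj in \cite[Appendix B]{BGW}.

\subsubsection*{How to Read this Paper}
Sections \ref{sec:prel} and \ref{sec:tate} set up the definitions and compare them with the classical ones. The main theorem is proved in Section \ref{sec:sato}, and the tool it uses throughout is Lemma \ref{lem:exhaust}. Sections \ref{sec:ntate} and \ref{sec:homotopy} concern ordinary exact categories and are independent of each other. Numbered references to \cite{BGW}, \cite{BGWr}, \cite{Hen}, \cite{Kle} and \cite{Sai} follow the arXiv preprints.

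\section{Preliminaries}\label{sec:prel}
We use the language of \cite{HTT}. In a stable $\infty$-category, $B/A$ denotes the cofiber of a given map $A\to B$, and we call $B$ an \emph{extension} of $B/A$ by $A$.

\subsection{Exact \texorpdfstring{$\infty$}{infinity}-Categories}
By Klemenc \cite[Theorem 1]{Kle}, every small exact $\infty$-category embeds as a full, extension-closed sub-category of a small stable $\infty$-category, by a functor which preserves and reflects exact sequences. This remains true after idempotent completing the target.

We therefore fix a small, idempotent complete, stable $\infty$-category $\Sc$ and a full sub-category $\Cc\subset\Sc$ which contains $0$ and is closed under extensions. The exact sequences of $\Cc$ are the fiber sequences with all terms in $\Cc$.

The idempotent completion $\Cic\subset\Sc$ consists of the direct summands of objects of $\Cc$. It is closed under extensions. Indeed, if $A\to B\to Q$ is a fiber sequence with $A\oplus A'\in\Cc$ and $Q\oplus Q'\in\Cc$, then
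\begin{equation}\label{eq:complement}
B\oplus A'\oplus Q'\in\Cc,
\end{equation}
since this object is an extension of $Q\oplus Q'$ by $A\oplus A'$.

\begin{definition}
We call $\Cc$ \emph{weakly idempotent complete} if $X\in\Cc$ and $A\oplus X\in\Cc$ imply $A\in\Cc$. For any $\Cc$, we write $\cl{A}$ for the class of $A\in\Cic$ in $G(\Cc)=\coker(K_0(\Cc)\to K_0(\Cic))$.
\end{definition}

\begin{lemma}\label{lem:K0}
Every element of $G(\Cc)$ has the form $\cl{A}$. We have $\cl{A}=0$ if and only if $A\oplus X\in\Cc$ for some $X\in\Cc$.
\end{lemma}
\begin{proof}
If $A\oplus A'\in\Cc$, then $-\cl{A}=\cl{A'}$. This gives the first claim and the ``if'' part of the second. Now identify $A,B\in\Cic$ whenever $A\oplus X\simeq B\oplus Y$ for some $X,Y\in\Cc$. The classes form a group $H$ under direct sum. By \eqref{eq:complement}, the class in $H$ is additive in exact sequences of $\Cic$, so it defines a homomorphism $G(\Cc)\to H$. Hence $\cl{A}=0$ implies $A\oplus X\simeq Y$ with $X,Y\in\Cc$.
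\end{proof}

\subsection{Admissible Ind- and Pro-Objects}
Let $\Tc:=\Ind(\Pro(\Sc))$, formed using small diagrams. It is stable, and it contains $\Ind(\Sc)$ and $\Pro(\Sc)$ as full stable sub-categories. We always form filtered colimits in $\Tc$ and cofiltered limits in $\Pro(\Sc)$. Both operations preserve fiber sequences. Objects of $\Pro(\Sc)$ are compact in $\Tc$, and objects of $\Sc$ are cocompact in $\Pro(\Sc)$.

\begin{definition}
Denote by $\Inda(\Cc)\subset\Ind(\Sc)$ the full sub-category of colimits of diagrams $I\to\Cc$, with $I$ a directed poset, whose transition maps have cofibers in $\Cc$. Dually, $\Proa(\Cc)\subset\Pro(\Sc)$ consists of the limits of diagrams $I^{op}\to\Cc$ whose transition maps have fibers in $\Cc$. We call such diagrams \emph{admissible}.
\end{definition}

Every small filtered $\infty$-category receives a cofinal functor from a directed poset \cite[Section 5.3.1]{HTT}, so we may equally allow filtered $\infty$-categories as indices.

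\begin{lemma}\label{lem:ext}
The sub-categories $\Inda(\Cc)$ and $\Proa(\Cc)$ of $\Tc$ are closed under extensions.
\end{lemma}
\begin{proof}
Let $Y=\colim_IY_i$ and $Z=\colim_JZ_j$ be given by admissible diagrams. An extension $E$ of $Z$ by $Y$ is the fiber of a map $Z\to\Sigma Y$. By \cite[Proposition 1.2]{Hen}, this map is the colimit of a diagram of maps $Z_{\varphi(k)}\to\Sigma Y_{\psi(k)}$, indexed by a directed poset $K$ with cofinal maps $\varphi\colon K\to J$ and $\psi\colon K\to I$. The fibers $E_k$ lie in $\Cc$ and have colimit $E$. For $k\le l$, the object $E_l/E_k$ is an extension of $Z_{\varphi(l)}/Z_{\varphi(k)}$ by $Y_{\psi(l)}/Y_{\psi(k)}$, so it lies in $\Cc$. The statement for Pro-objects is dual.
\end{proof}

\section{Tate Objects}\label{sec:tate}
\subsection{Lattices and Exhaustions}
\begin{definition}
Let $V\in\Tc$.
\begin{enumerate}
\item A \emph{lattice} of $V$ is a map $L\to V$ with $L\in\Proa(\Cc)$ and $V/L\in\Inda(\Cc)$. Lattices span a full sub-category $\Lat(V)\subset\Tc_{/V}$.
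\item We call $V$ an \emph{elementary Tate object} if it has a lattice. Such objects span a full sub-category $\elTate(\Cc)\subset\Tc$.
\item A morphism $L\to L'$ in $\Lat(V)$ is \emph{admissible} if $L'/L\in\Cc$. The \emph{Sato Grassmannian} $\Gr(V)\subset\Lat(V)$ is the sub-category of all lattices and admissible morphisms.
\end{enumerate}
\end{definition}

Admissible morphisms compose because $\Cc$ is closed under extensions. A diagram in $\Lat(V)$ lies in $\Gr(V)$ precisely when all of its edges are admissible.

\begin{lemma}[Exhaustions]\label{lem:exhaust}
Let $L$ be a lattice of $V$. There are directed posets $I$ and $J$, each with a least element $0$, and diagrams
\[
L_\bullet\colon I\to\Gr(V),\qquad L^\bullet\colon J^{op}\to\Gr(V)
\]
with $L_0=L=L^0$, $\colim L_i\simeq V$ and $\lim L^j\simeq0$. For every map $N\to V$ with $N\in\Pro(\Sc)$ and $V/N\in\Ind(\Sc)$, the spaces
\[
\colim_{i\in I}\Map_{/V}(N,L_i)\qquad\text{and}\qquad\colim_{j\in J}\Map_{/V}(L^j,N)
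\]
are contractible.
\end{lemma}

We call $L_\bullet$ and $L^\bullet$ the \emph{upper} and \emph{lower exhaustions} of $L$.

\begin{proof}
Choose admissible diagrams with $V/L=\colim_IY_i$ and $L=\lim_JX_j$. Adjoin least elements to $I$ and $J$, and set $Y_0=X_0=0$. Define
\[
L_i:=V\times_{V/L}Y_i,\qquad L^j:=\fib(L\to X_j).
\]
Then $L_i$ is an extension of $Y_i$ by $L$, and $V/L_i\simeq\colim_{k\ge i}Y_k/Y_i$. Likewise $V/L^j$ is an extension of $V/L$ by $X_j$, and $L^j\simeq\lim_{k\ge j}\fib(X_k\to X_j)$. By Lemma \ref{lem:ext}, all $L_i$ and $L^j$ are lattices. The transition maps have cofibers $Y_k/Y_i$ and $\fib(X_k\to X_j)$, so they are admissible. Exactness of filtered colimits and cofiltered limits gives $\colim L_i\simeq V$ and $\lim L^j\simeq 0$.

The first space is a fiber of the map $\colim_i\Map(N,L_i)\to\Map(N,V)$, which is an equivalence because $N$ is compact. The second is a fiber of
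\begin{equation}\label{eq:lower}
\colim_j\Map(L^j,N)\to\colim_j\Map(L^j,V).
\end{equation}
Write $V/N=\colim_aZ_a$ with $Z_a\in\Sc$. Since $L^j$ is compact and $Z_a$ is cocompact, we have on mapping spectra
\[
\colim_j\map(L^j,V/N)\simeq\colim_a\colim_j\map(L^j,Z_a)\simeq\colim_a\map(0,Z_a)\simeq0.
\]
Hence \eqref{eq:lower} is an equivalence as well.
\end{proof}

As a first application we extend \cite[Theorem 5.4]{BGW}.

\begin{proposition}
The smallest extension-closed full sub-category of $\Tc$ containing $\Inda(\Cc)$ and $\Proa(\Cc)$ is $\elTate(\Cc)$. Thus $\elTate(\Cc)$ is again an exact $\infty$-category.
\end{proposition}
\begin{proof}
Only closure under extensions needs an argument. Let $E$ be the fiber of $W\to\Sigma V$, and let $N\to W$ and $L\to V$ be lattices. As $N$ is compact, the map $N\to\Sigma V$ factors through some $\Sigma L_i$. The fiber $M$ of $N\to\Sigma L_i$ maps to $E$. It is an extension of $N$ by $L_i$, and $E/M$ is an extension of $W/N$ by $V/L_i$. By Lemma \ref{lem:ext}, $M$ is a lattice of $E$.
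\end{proof}

\subsection{Ordinary Exact Categories}
\begin{proposition}\label{prop:compare}
Let $\Cc$ be an ordinary exact category. Then $\elTate(\Cc)$ is equivalent to the category of that name in \cite{BGW}, and $\Gr(V)$ is equivalent to the poset defined there. If $V$ has size at most an infinite cardinal $\kappa$, the poset is the same whether or not lattices and their quotients are required to have size at most $\kappa$.
\end{proposition}
\begin{proof}
We call the notions of \cite{BGW} \emph{classical}. Morphisms of classical Ind- and Pro-objects are given by the usual formulas, and $\Ind$ and $\Pro$ preserve full faithfulness. So the classical category $\Inda(\Proa(\Cc))$ is a full sub-category of $\Tc$, and the two meanings of $\Inda(\Cc)$ and $\Proa(\Cc)$ agree.

By \cite[Proposition 3.12]{BGW}, the exact sequences of admissible Ind-objects in any exact category are the colimits of admissible diagrams of exact sequences. The dual holds for Pro-objects. Classical exact sequences are therefore fiber sequences in $\Tc$, and classical lattices are lattices. Every classical elementary Tate object has a lattice \cite[Theorem 5.4]{BGW}, so it lies in our $\elTate(\Cc)$.

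Conversely, let $L\to V$ be a lattice in our sense. Suppose first that $V/L\in\Cc$, and let $L=\lim X_j$ be given by an admissible diagram. The sequences $X_j\to V\sqcup_LX_j\to V/L$ form an admissible Pro-diagram of exact sequences in $\Cc$. Their limit $L\to V\to V/L$ is thus classically exact in $\Proa(\Cc)$. In general, apply this case to the transition maps of the upper exhaustion. It shows that $L_\bullet$ is an elementary Tate diagram in the classical sense, and that $L\to L_i\to L_i/L$ is an admissible Ind-diagram of exact sequences in $\Proa(\Cc)$. Passing to the colimit, $V$ is classical and $L$ is a classical lattice.

Lattices are now monomorphisms in an ordinary category, so $\Lat(V)$ is the poset of lattices under inclusion. We have just seen that an inclusion with cofiber in $\Cc$ is a classical admissible monic. Conversely, a classical admissible monic between lattices has cokernel in $\Cc$ \cite[Proposition 6.6]{BGW}. So the two orders agree.

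Finally, let $V$ have size at most $\kappa$. Then some lattice $N$ has exhaustions indexed by posets of cardinality at most $\kappa$. Let $L$ be any lattice. By Lemma \ref{lem:exhaust}, there is a directed subset $I'\subset I$ of cardinality at most $\kappa$ such that every term of $N_\bullet$ lies in some $L_{i'}$ with $i'\in I'$. Every $L_i$ lies in a term of $N_\bullet$, and hence in such an $L_{i'}$. It follows that $V/L\cong\colim_{I'}L_i/L$. The same argument with lower exhaustions presents $L$ as the limit of at most $\kappa$ of the objects $L/L^j$.
\end{proof}

\section{Sato Grassmannians}\label{sec:sato}
In this section $\Cc$ is an arbitrary exact $\infty$-category and $V\in\elTate(\Cc)$.

\subsection{The Category of All Lattices}
\begin{theorem}\label{thm:lat}\mbox{}
\begin{enumerate}
\item Let $L$ be a lattice of $V$. Every finite diagram in $\Lat(V)$ has a cocone whose vertex is some $L_i$, and a cone whose vertex is some $L^j$. In particular, $\Lat(V)$ is filtered and cofiltered.
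\item Every morphism in $\Lat(V)$ has cofiber in $\Cic$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem exhibits every lattice as the fiber of a map from some $L_i$ to an object of $\Sc$, so $\Lat(V)$ is essentially small. If $\Cc$ is idempotent complete, the theorem gives $\Gr(V)=\Lat(V)$, which generalizes \cite[Lemma 6.9]{BGW}.
\end{remark}

For the second part we need an observation about three composable maps.

\begin{lemma}\label{lem:six}
Let $A_1\to A_2\to A_3\to A_4$ be maps in $\Tc$ such that $A_3/A_1$ and $A_4/A_2$ lie in $\Cc$. Then $A_3/A_2\oplus A_4/A_1\in\Cc$. In particular, $A_3/A_2\in\Cic$.
\end{lemma}
\begin{proof}
Consider the square
\[
\begin{array}{ccc}
A_3/A_1&\longrightarrow&A_4/A_1\\
\downarrow&&\downarrow\\
A_3/A_2&\longrightarrow&A_4/A_2.
\end{array}
\]
The induced map on horizontal cofibers is the identity of $A_4/A_3$, so the square is a pushout. This gives a fiber sequence
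\[
A_3/A_1\to A_3/A_2\oplus A_4/A_1\to A_4/A_2,
\]
whose middle term lies in $\Cc$ because the outer terms do. The last claim follows since $\Sc$ is closed under summands in $\Tc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lat}]
Let $p\colon K\to\Lat(V)$ be a diagram, with $K$ a finite simplicial set. The space of cocones on $p$ with vertex $L_i$ is $\lim_{k\in K^{op}}\Map_{/V}(p(k),L_i)$. Finite limits of spaces commute with filtered colimits. By Lemma \ref{lem:exhaust}, the colimit of these spaces over $I$ is contractible, so one of them is non-empty. For cones, use the spaces $\lim_{k\in K}\Map_{/V}(L^j,p(k))$ in the same way.

Now let $f\colon L\to M$ be a morphism of lattices. The space $\colim_i\Map_{/V}(M,L_i)$ is non-empty, so there is a morphism $g\colon M\to L_i$. The space $\colim_i\Map_{/V}(L,L_i)$ is connected, so after increasing $i$ the composite $gf$ is homotopic to the transition map $L\to L_i$. Hence $gf$ is admissible. Using the lower exhaustion of $M$, we find in the same way a morphism $h\colon M^j\to L$ with $fh$ admissible. Now apply Lemma \ref{lem:six} to $M^j\to L\to M\to L_i$.
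\end{proof}

\subsection{The Defect}
\begin{definition}\label{def:defect}
Let $L$ and $M$ be lattices of $V$. Choose morphisms $L\to N\leftarrow M$ in $\Lat(V)$. The \emph{defect} is
\[
\delta(L,M):=\cl{N/L}-\cl{N/M}\in G(\Cc).
\]
\end{definition}

This makes sense by Theorem \ref{thm:lat}. The difference is unchanged when we compose with a morphism $N\to N'$. Any two choices map to a third, as $\Lat(V)$ is filtered, so $\delta$ is well defined. We have
\[
\delta(L,M)+\delta(M,N)=\delta(L,N),
\]
and $\delta(L,M)=\cl{M/L}$ for every morphism $L\to M$. In particular, the defect vanishes on any two lattices in the same component of $\Gr(V)$.

For $X\in\Cc$, there are functors $L\mapsto L\oplus0$ and $L\mapsto L\oplus X$ from $\Lat(V)$ to $\Lat(V\oplus X)$. They preserve the cofibers of morphisms, and hence the defect.

\begin{theorem}\label{thm:stable}
Let $p\colon K\to\Gr(V)$ be a finite diagram. The following are equivalent.
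\begin{enumerate}
\item $\delta(p(k),p(l))=0$ for all vertices $k,l$ of $K$.
\item For some $X\in\Cc$, the diagram $p\oplus0$ has a cocone in $\Gr(V\oplus X)$.
\item For some $X\in\Cc$, the diagram $p\oplus X$ has a cone in $\Gr(V\oplus X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By the remarks above, each of (2) and (3) implies (1). Assume (1). We may suppose that $K$ has a vertex $k_0$. By Theorem \ref{thm:lat}, $p$ has a cocone in $\Lat(V)$ whose vertex $N$ belongs to the upper exhaustion of $p(k_0)$. For every vertex $k$,
\[
\cl{N/p(k)}=\delta(p(k),p(k_0))+\delta(p(k_0),N)=0.
\]
Lemma \ref{lem:K0} gives $X_k\in\Cc$ with $N/p(k)\oplus X_k\in\Cc$. Put $X:=\bigoplus_kX_k$. The induced cocone with vertex $N\oplus X$ has admissible legs $p(k)\oplus0\to N\oplus X$, which proves (2).

For (3), start with a cone whose vertex $N$ belongs to the lower exhaustion of $p(k_0)$. The legs $N\oplus0\to p(k)\oplus X$ have cofibers $p(k)/N\oplus X$, and we choose $X$ as before.
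\end{proof}

\subsection{The Components of the Sato Grassmannian}
\begin{definition}\label{def:absorbing}
Let $\Uc=(U_a)_{a\in\mathcal{A}}$ be a small family of objects of $\Cc$. A \emph{$\Uc$-sum} is a finite direct sum of members of $\Uc$, with repetitions allowed. We call $\Uc$ \emph{absorbing} if for every $X\in\Cc$ there is $Y\in\Cc$ such that $X\oplus Y$ is equivalent to a $\Uc$-sum. We write
\[
\Uc((t)):=\prod_{\mathcal{A}\times\Nb}U_a\ \oplus\ \bigoplus_{\mathcal{A}\times\Nb}U_a\ \in\elTate(\Cc).
\]
\end{definition}

A set of representatives for all objects of $\Cc$ is absorbing. For finitely generated free or projective $R$-modules, the single object $R$ is absorbing, and $\Uc((t))=R((t))$.

\begin{theorem}\label{thm:main}
Let $L_*$ be a lattice of $V$. Assume one of the following.
\begin{enumerate}
\item $\Cc$ is weakly idempotent complete.
\item $\Cc=F_f(R)$ for a ring $R$.
\item $V=V'\oplus\Uc((t))$, with $V'\in\elTate(\Cc)$ and $\Uc$ absorbing.
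\end{enumerate}
Then every component of $\Gr(V)$ is filtered and cofiltered, and the map
\[
\delta(L_*,-)\colon\pi_0\Gr(V)\to G(\Cc)
\]
is injective. In case (3) it is bijective.
\end{theorem}

The hypotheses allow us to repair one morphism at a time, without leaving $V$.

\begin{lemma}\label{lem:repair}
Assume one of the hypotheses of Theorem \ref{thm:main}. Let $f\colon L\to M$ be a morphism in $\Lat(V)$ with $\delta(L,M)=0$. Then there are admissible morphisms $g\colon M\to M^+$ and $h\colon L^-\to L$ such that $gf$ and $fh$ are admissible.
\end{lemma}
\begin{proof}
Put $Q:=M/L$. By Lemma \ref{lem:K0}, $Q\oplus X\in\Cc$ for some $X\in\Cc$.

\emph{Case (1).} Here $Q\in\Cc$, and we take $g$ and $h$ to be identities.

\emph{Case (2).} Here $Q$ is projective, and there is $m_0$ such that $Q\oplus R^m$ is free for all $m\ge m_0$. For the upper exhaustion of $M$ we have $M_i/L\cong Q\oplus M_i/M$. Suppose that for every $i$ there is $i'\ge i$ with $M_{i'}/M_i\ne0$. After $m_0$ such steps we reach an $i$ with $M_i/M\cong R^m$ for some $m\ge m_0$, and then $M_i/L$ is free. Otherwise $M_i=V$ for some $i$. In that event $M_i/L=V/L$ is finitely generated. It is also a directed union of finitely generated free sub-modules, because $L$ is a lattice. So it is again free. In both events we take $M^+:=M_i$.

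Similarly, $M/L^j\cong Q\oplus L/L^j$ for the lower exhaustion of $L$. Either this module is free for some $j$, or $L^j=0$ for some $j$. In the latter event $M$ is a finitely generated projective module. Write $M=\lim X_k$ for an admissible diagram of free modules. The identity of $M$ factors through one of the epimorphisms $M\to X_k$, which must then be an isomorphism. So $M/L^j=M$ is free. In both events we take $L^-:=L^j$.

\emph{Case (3).} Write $\Uc((t))=P\oplus E$, where $P$ is the product and $E$ is the sum. As $\Uc$ is absorbing, there is a $\Uc$-sum $U$ with $Q\oplus U\in\Cc$.

Since $M$ is compact, the component $M\to E$ of $M\to V$ factors through a finite sub-sum. So we can write $V=W\oplus E_1$, where $E_1$ contains all but finitely many summands of $E$, and $M\to V$ factors through $W$. Each $U_a$ occurs infinitely often in $E_1$, so $E_1=U\oplus E_2$ with $E_2\simeq E_1$. Define
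\[
M^+:=M\oplus U\to W\oplus E_1.
\]
Then $V/M^+\simeq W/M\oplus E_2\simeq V/M$, so $M^+$ is a lattice. The inclusion $g\colon M\to M^+$ has cofiber $U$, and $gf$ has cofiber $Q\oplus U$.

For the other direction, the map $P\to V/L$ factors through an object of $\Cc$ by compactness, and hence through a finite sub-product by cocompactness. So we can write $V=W'\oplus P_1$, where $P_1$ contains all but finitely many factors of $P$, and $V\to V/L$ factors through the projection to $W'$. Then $L\simeq F\oplus P_1$ over $V$, where $F:=\fib(W'\to V/L)$. Write $P_1=U\oplus P_2$ with $P_2\simeq P_1$, and define $L^-:=F\oplus P_2$. We have $L^-\simeq L$ in $\Pro(\Sc)$ and $V/L^-\simeq V/L\oplus U$, so $L^-$ is a lattice. The inclusion $h\colon L^-\to L$ has cofiber $U$. The cofiber of $fh$ is the fiber of the composite
\[
V/L^-\simeq V/L\oplus U\to V/L\to V/M,
\]
in which the first map is the projection. This fiber is $Q\oplus U$.
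\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma\subset\Gr(V)$ be the full sub-category on a non-empty fiber of $\delta(L_*,-)$. It is a union of components. We show that it is filtered and cofiltered. It is then connected, which gives the injectivity as well.

Let $p\colon K\to\Gamma$ be a finite, non-empty diagram. By Theorem \ref{thm:lat}, $p$ has a cocone in $\Lat(V)$ whose vertex $N$ belongs to the upper exhaustion of some $p(k)$. Thus $N\in\Gamma$. If a leg $p(k)\to N$ is not admissible, apply Lemma \ref{lem:repair} to it, and compose the cocone with the resulting admissible morphism $N\to N^+$. This makes the chosen leg admissible. Legs which were admissible remain so, and $N^+\in\Gamma$. After finitely many steps all legs are admissible, and the cocone lies in $\Gamma$. Cones are constructed in the same way, using the morphisms $h$ of the lemma.

It remains to prove surjectivity in case (3). By additivity of $\delta$, we may choose the base lattice freely. Keep the notation $\Uc((t))=P\oplus E$. Let $L'$ be a lattice of $V'$, and put $L:=L'\oplus P$. Given $A\in\Cic$, choose $A'$ such that $A\oplus A'$ is a $\Uc$-sum $U$. The Eilenberg swindle gives
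\[
A\oplus\prod_\Nb U\simeq\prod_\Nb U,\qquad A'\oplus\bigoplus_\Nb U\simeq\bigoplus_\Nb U.
\]
Since $P\simeq P\oplus\prod_\Nb U$ and $E\simeq E\oplus\bigoplus_\Nb U$, we obtain $A\oplus P\simeq P$ and $A'\oplus E\simeq E$. Use a decomposition $E\simeq A\oplus A'\oplus E$ to map $L\oplus A$ to $V$. The source is equivalent to $L$, and the cofiber is $V'/L'\oplus A'\oplus E\simeq V/L$. So $L\oplus A$ is a lattice, and $\delta(L,L\oplus A)=\cl{A}$. By Lemma \ref{lem:K0}, every element of $G(\Cc)$ arises in this way.
\end{proof}

\begin{corollary}\label{cor:converse}\mbox{}
\begin{enumerate}
\item For weakly idempotent complete $\Cc$, the following are equivalent: $\Cc$ is idempotent complete; every $\Gr(V)$ is filtered and cofiltered; every $\Gr(V)$ is connected.
\item Every Sato Grassmannian over $F_f(R)$ is directed and co-directed if and only if every finitely generated projective $R$-module is stably free.
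\end{enumerate}
\end{corollary}
\begin{proof}
In both situations, if $G(\Cc)=0$ then every $\Gr(V)$ is filtered and cofiltered, by cases (1) and (2) of the theorem. If $G(\Cc)\neq0$, then $\Gr(\Uc((t)))$ is disconnected for absorbing $\Uc$, by case (3). Lemma \ref{lem:K0} translates $G(\Cc)=0$ into the stated conditions.
\end{proof}

\begin{example}
For $R=\mathbb{Q}\times\mathbb{Q}$, the category $F_f(R)$ is weakly idempotent complete, and $\pi_0\Gr(R((t)))\cong\mathbb{Z}$. Over the Weyl algebra $R=A_1(\mathbb{C})$, all finitely generated projective modules are stably free, but not all are free. So $F_f(R)$ is not even weakly idempotent complete, and yet all of its Sato Grassmannians are directed and co-directed.
\end{example}

We now determine which defects occur in case (1). Let $\Lambda$ be the $\infty$-category of lattices of $V$ regarded as a Tate object in $\Cic$. It contains $\Lat(V)$ as a full sub-category. By Theorem \ref{thm:lat} for $\Cic$, the formula of Definition \ref{def:defect} extends $\delta$ to $\Lambda$, still with values in $G(\Cc)$. For $\gamma\in G(\Cc)$, let $\Lambda_\gamma\subset\Lambda$ be the full sub-category of all $N$ with $\delta(L_*,N)=\gamma$.

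\begin{proposition}\label{prop:image}
Let $\Cc$ be weakly idempotent complete. Then $\gamma$ lies in the image of $\pi_0\Gr(V)$ if and only if every object of $\Lambda$ admits a morphism to an object of $\Lambda_\gamma$ and a morphism from an object of $\Lambda_\gamma$. In that case the corresponding component is $\Lambda_\gamma$.
\end{proposition}
\begin{proof}
If $L\in\Lat(V)\cap\Lambda_\gamma$, then both exhaustions of $L$ lie in $\Lambda_\gamma$, and Lemma \ref{lem:exhaust} provides the required morphisms.

Conversely, assume the condition. By Lemma \ref{lem:K0} and weak idempotent completeness, every morphism of $\Lambda_\gamma$ has cofiber in $\Cc$. So it suffices to show that every $L\in\Lambda_\gamma$ lies in $\Lat(V)$.

By Lemma \ref{lem:exhaust} and Quillen's Theorem A \cite[Theorem 4.1.3.1]{HTT}, the upper exhaustion of $L_*$ is cofinal in $\Lambda$. Hence $\colim_{N\in\Lambda}N\simeq V$. Since $\Lambda$ is filtered and each of its objects maps to the full sub-category $\Lambda_\gamma$, the latter is filtered and cofinal. Therefore $(\Lambda_\gamma)_{L/}$ is filtered and cofinal over $\Lambda$, and
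\[
V/L\simeq\colim_{N\in(\Lambda_\gamma)_{L/}}N/L.
\]
The terms of this diagram and the cofibers of its transition maps lie in $\Cc$, so $V/L\in\Inda(\Cc)$. Dually, the lower exhaustion of $L_*$ shows that $\lim_{N\in\Lambda}N\simeq0$. Hence $L$ is the limit of the objects $L/N$ for $N\in(\Lambda_\gamma)_{/L}$, and $L\in\Proa(\Cc)$.
\end{proof}

\section{n-Tate Objects}\label{sec:ntate}
\begin{definition}
Let $R$ be a ring, and let $\Bc_0$ be the category of finitely generated projective $R$-modules. For $n\ge1$, let $\Bc_n$ be the category of countable elementary Tate objects in $\Bc_{n-1}$. Define $U_n=R((t_1))\cdots((t_n))\in\Bc_n$ by
\[
U_0:=R,\qquad U_n:=\prod_\Nb U_{n-1}\oplus\bigoplus_\Nb U_{n-1}.
\]
\end{definition}

By \cite[Proposition 5.19]{BGW}, $\Bc_n$ is the $n$-fold iterated Beilinson category of $\Bc_0$, as used in \cite{Pre} and \cite{Sai}. The $n$-Tate categories of \cite{BGW} are instead idempotent completed at each stage, and so their Grassmannians are connected. The next theorem measures the difference.

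\begin{theorem}\label{thm:negative}
Let $n\ge1$, and regard $U_{n+1}$ as an elementary Tate object in $\Bc_n$. Every component of $\Gr(U_{n+1})$ is directed and co-directed, and the defect from $\prod_\Nb U_n$ gives a bijection
\[
\pi_0\Gr(U_{n+1})\cong K_{-n}(R).
\]
\end{theorem}

\begin{lemma}\label{lem:absorb}
For $n\ge1$ and $X\in\Bc_n$, we have $X\oplus U_n\cong U_n$.
\end{lemma}
\begin{proof}
Over a split exact category, countable elementary Tate objects again form a split exact category \cite[Proposition 5.20]{BGW}. Moreover, countable admissible Ind-objects are countable direct sums \cite[Corollary 3.19]{BGW}, and dually. Splitting off a lattice, we get
\[
X\cong\prod_{i\in\Nb}X_i\oplus\bigoplus_{i\in\Nb}Y_i,\qquad X_i,Y_i\in\Bc_{n-1}.
\]
Every object of $\Bc_{n-1}$ is a summand of a finite sum of copies of $U_{n-1}$. This is clear for $n=1$, and holds by induction for $n>1$. Thus $\bigoplus_iY_i$ is a summand of $\bigoplus_\Nb U_{n-1}$, and the Eilenberg swindle gives $\bigoplus_iY_i\oplus\bigoplus_\Nb U_{n-1}\cong\bigoplus_\Nb U_{n-1}$. The same argument applies to the products.
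\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
By the lemma, the single object $U_n$ is absorbing in $\Bc_n$, and $K_0(\Bc_n)=0$. Hence $G(\Bc_n)=K_0(\Bc_n^{ic})$. Saito \cite[Theorem 1.2]{Sai} proved that Beilinson's construction deloops the non-connective $K$-theory of any exact category. In particular, $K_0(\Bc_n^{ic})\cong K_{-n}(R)$. Now apply Proposition \ref{prop:compare} and case (3) of Theorem \ref{thm:main} with $V'=0$.
\end{proof}

\begin{example}
The nodal curve $R=\mathbb{C}[x,y]/(y^2-x^3-x^2)$ has $K_{-1}(R)\cong\mathbb{Z}$. So $R((t_1))((t_2))\in\Bc_2$ has infinitely many lattices of which no two have a common upper or lower bound.
\end{example}

\section{Homotopy Types of Sato Grassmannians}\label{sec:homotopy}
We regard a simplicial complex $K$ as its set of simplices, which are finite non-empty sets of vertices.

\begin{theorem}\label{thm:universal}
Let $K$ be a non-empty countable simplicial complex. There exist a split exact category $\Cc$, with $\Cic$ semisimple abelian and $G(\Cc)=0$, and a countable elementary Tate object $V$ in $\Cc$, such that the nerve of $\Gr(V)$ is homotopy equivalent to $K$.
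\end{theorem}

\begin{remark}
Taking $K$ to be two points, we see that $\Gr(V)$ can be disconnected although all defects vanish. Taking a circle, we see that it can be connected without being directed or co-directed.
\end{remark}

The construction encodes $K$ in a tiling problem. Let $\Omega^0$ be the vertex set of $K$, let $\Omega^-$ and $\Omega^+$ be copies of $\Nb=\{0,1,2,\ldots\}$, and put
\[
\Omega:=\Omega^-\sqcup\Omega^0\sqcup\Omega^+.
\]
Choose pairwise disjoint infinite sets $B_\sigma$ of positive integers, one for each $\sigma\in K$. If $B_\sigma=\{b_1<b_2<\cdots\}$ and $b_0:=0$, we call $[b_n,b_{n+1})$ the \emph{$n$-th $\sigma$-interval}. Also write each $\Omega^0\setminus\sigma$ as a disjoint union of finite, possibly empty, sets $F_{\sigma,n}$ for $n\in\Nb$. The \emph{tiles} are the following finite subsets of $\Omega$.
\begin{enumerate}
\item For $\sigma\in K$ and $n\in\Nb$, the \emph{upper tile} $t_{\sigma,n}$ is the union of $F_{\sigma,n}$ with the $n$-th $\sigma$-interval in $\Omega^+$.
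\item For $v\in\Omega^0$ and $n\in\Nb$, the \emph{lower tile} $u_{v,n}$ is the $n$-th $\{v\}$-interval in $\Omega^-$, together with $v$ if $n=0$.
\item For $v\in\Omega^0$, the singleton $\{v\}$ is a tile.
\end{enumerate}
A \emph{tiling} of a subset of $\Omega$ is a partition of it into tiles.

\begin{lemma}\label{lem:tilings}
The tilings of $\Omega$ are the partitions $\tau(v,\sigma)$, for $v\in\sigma\in K$, which consist of all $t_{\sigma,n}$, all $u_{v,n}$, and the singletons of $\sigma\setminus\{v\}$.
\end{lemma}
\begin{proof}
Each $\tau(v,\sigma)$ is a tiling. In any tiling, the tile containing $0\in\Omega^+$ is $t_{\sigma,0}$ for some $\sigma$. Suppose that $t_{\sigma,0},\ldots,t_{\sigma,n-1}$ occur. The tile containing the next point $b_n\in B_\sigma$ of $\Omega^+$ must have an interval starting at $b_n$. As the sets $B_\rho$ are disjoint, this tile is $t_{\sigma,n}$. So all $t_{\sigma,n}$ occur. In the same way all $u_{v,n}$ occur, for some vertex $v$. The upper tiles cover $\Omega^0\setminus\sigma$, so $v\in\sigma$. The remaining points can only be covered by singletons.
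\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $k$ be a field, and let $\Dc$ be the category of $\Omega$-graded $k$-vector spaces of finite total dimension. Write $k_s$ for the simple object in degree $s$, and $k^F:=\bigoplus_{s\in F}k_s$ for finite $F\subset\Omega$. Let $\Cc\subset\Dc$ be the full sub-category of objects isomorphic to finite direct sums of the objects
\[
k^t\quad(t\text{ a tile}),\qquad k_s^{\oplus2},\quad k_s^{\oplus3}\quad(s\in\Omega).
\]
As $\Dc$ is semisimple, $\Cc$ is closed under extensions and is split exact. The last two kinds of objects ensure that $\Cic=\Dc$ and $G(\Cc)=0$. They cannot be summands of $k^F$, so $k^F\in\Cc$ if and only if $F$ has a tiling.

Call $T\subset\Omega$ \emph{commensurable} if it differs from $\Omega^-$ in finitely many elements. For such $T$, define
\[
V_T:=\prod_{s\in T}k_s\ \subset\ V:=\prod_{s\in\Omega^-}k_s\oplus\bigoplus_{s\notin\Omega^-}k_s.
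\]
Each $V_T$ is a lattice of $V$ over $\Dc$, and there are no others. Indeed, by Theorem \ref{thm:lat}, any lattice $L$ over $\Dc$ satisfies $V_{T_1}\subset L\subset V_{T_2}$ for some $T_1\subset T_2$, and $L/V_{T_1}$ is a sub-object of $k^{T_2\setminus T_1}$ in $\Dc$. So $L/V_{T_1}=k^F$ for some $F$, and $L=V_{T_1\cup F}$.

We next decide which $V_T$ are lattices over $\Cc$. An admissible diagram in $\Cc$ with colimit $V/V_T=\bigoplus_{s\notin T}k_s$ consists of sub-objects $k^{F_i}$. The sets $F_i$ have union $\Omega\setminus T$, and all $F_i$ and $F_j\setminus F_i$, for $i\le j$, have tilings. Since $\Omega$ is countable, an increasing sequence of indices already exhausts $\Omega\setminus T$, and this yields a tiling of $\Omega\setminus T$. Conversely, such a tiling yields a countable admissible diagram. Dually, $V_T\in\Proa(\Cc)$ if and only if $T$ has a tiling.

Thus $\Gr(V)$ is the set of commensurable $T$ such that both $T$ and $\Omega\setminus T$ have tilings. We have $T\le T'$ if and only if $T\subset T'$ and $T'\setminus T$ has a tiling. The sets $\Omega^-\cup\rho$, for $\rho\in K$, belong to $\Gr(V)$. In particular, $V$ is a countable elementary Tate object in $\Cc$. Since singletons of $\Omega^0$ are tiles, these sets form a copy of the face poset of $K$. We show that its inclusion in $\Gr(V)$ is a homotopy equivalence.

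Let $\Gamma_{v,\sigma}\subset\Gr(V)$ consist of the commensurable unions of tiles of $\tau(v,\sigma)$. On $\Gamma_{v,\sigma}$ the order is inclusion. If $T\le T'$ in $\Gr(V)$, then tilings of $T$, $T'\setminus T$ and $\Omega\setminus T'$ combine to a tiling of $\Omega$. By Lemma \ref{lem:tilings}, $T$ and $T'$ therefore lie in a common $\Gamma_{v,\sigma}$. For $T\in\Gamma_{v,\sigma}$, put
\[
f(T):=T\cup\Omega^-\cup\{v\},\qquad g(T):=T\cap(\Omega^-\cup\sigma).
\]
So $f$ adds all lower tiles of $\tau(v,\sigma)$, and $g$ removes all upper tiles. Both preserve $\Gamma_{v,\sigma}$ and its order.

These maps do not depend on the choice of $(v,\sigma)$. If $\Omega^-\subset T$, then $u_{v,0}\subset T$, so $f(T)=T$. Otherwise $\Omega^-\setminus T$ is a finite, non-empty union of $\{v\}$-intervals. The successor of its largest element lies in $B_{\{v\}}$, so $T$ determines $v$. Similarly, if $T\cap\Omega^+$ is empty then $g(T)=T$, and otherwise $T$ determines $\sigma$.

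Hence $f$ and $g$ are order-preserving maps $\Gr(V)\to\Gr(V)$, and
\[
T\le f(T)\ge gf(T)
\]
for all $T$. So $gf$ is homotopic to the identity. It takes values in $\{\Omega^-\cup\rho\mid\rho\in K\}$ and fixes this sub-poset pointwise. The nerve of $\Gr(V)$ is therefore homotopy equivalent to that of the face poset, which is the barycentric subdivision of $K$.
\end{proof}

\end{document}
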